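\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Q}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\rH}{\widetilde H}
\newcommand{\sH}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Sharp degree bounds for Frobenius-stable cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For schemes of characteristic $p$ defined by equations of given degrees, we
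determine the largest possible value of each mod $p$ Betti number, and the
largest possible dimension of the stable part of each local cohomology module.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $X$ be
a closed subscheme of affine or projective $n$-space over $k$. The Frobenius map
$F$ acts on the cohomology of $\cO_X$ and on the local cohomology modules
$H^i_\fm(\cO_{X,x})$. The stable part of this action computes \'etale cohomology
with coefficients in $\Fp$ in the projective case \cite{Ka1}. In the local case
it was introduced by Hartshorne and Speiser \cite{HS}, who proved that it is
finite dimensional. It enters into the vanishing and the length of local
cohomology modules of regular rings \cite{Ly,KMSZ,HW} and into the study of
F-injective rings \cite{FW,En}. We ask how large it can be when the degrees of
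the equations of $X$ are given.

This is the case $\ell=p$ of a classical problem, that of finding the best bounds
for Betti numbers in terms of degrees. Bounds in characteristic zero were given by
Milnor \cite{Mi} and Thom \cite{Th}, and bounds for $\ell$-adic cohomology,
$\ell\ne p$, by Katz \cite{Ka2}. Wan and Zhang \cite{WZ} improved these, obtained
asymptotically optimal bounds for complete intersections, and raised the problem
of optimal bounds for arbitrary systems of equations. For $\ell=p$, a complete
intersection of the expected dimension is controlled by its Hasse--Witt matrix,
which is generically invertible \cite{Ko,Il}. For arbitrary equations of degree
at most $d$, the length estimates of Katzman, Ma, Smirnov and Zhang \cite{KMSZ}
bound the stable part of local cohomology by a quantity that grows like $d^n$.

Our goal is to find the exact maximum for $\ell=p$, in each cohomological degree
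and with no assumption on the equations. We first fix some notation. Throughout,
$d_1\ge d_2\ge\dots\ge d_m\ge1$ are integers. Put $d_J=\sum_{j\in J}d_j$ and, for
$1\le r\le\min(m,n)$,
\[
A(n,r)=\sum_{J}(-1)^{r-|J|}\binom{d_J}{n},\qquad
B(n,r)=\sum_{J}(-1)^{r-|J|}\binom{d_J-1}{n},
\]
where $J$ runs over the nonempty subsets of $\{1,\dots,r\}$. For $r<n$ the number
$B(n,r)$ is the geometric genus of a smooth complete intersection of type
$(d_1,\dots,d_r)$ in $\PP^n$. The zero polynomial is allowed as an equation of
any degree. Cohomology without indicated coefficients is \'etale cohomology with
coefficients in $\Fp$. We write $\rH^i=H^i$ for $i>0$, and $\rH^0$ for $H^0$
modulo the constants.

\begin{Def}[Hartshorne--Speiser]
The \emph{stable part} of a $k$-vector space $M$ with a $p$-linear map $F$ is
$M_s=\bigcap_e F^e(M)$. For a closed point $x\in X$ we set
\[
s^i(X,x)=\dim_k H^i_\fm(\cO_{X,x})_s .
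\]
\end{Def}

Our main result is the following.

\begin{Thm}\label{main}
Let $0\le i\le n-1$ and suppose that $r=n-i$ is at most $m$.
\begin{enumerate}
\item If $X\subseteq\PP^n$ is defined by forms of degrees $d_1,\dots,d_m$, then
\[\dim\rH^i(X)\le B(n,r).\]
\item If $X\subseteq\Af^n$ is defined by polynomials of degrees at most
$d_1,\dots,d_m$, then
\[\dim H^i_c(X)\le A(n,r).\]
\item If $X$ is as in {\rm(2)}, $i\ge1$, and $x\in X$ is a closed point, then
\[s^i(X,x)\le B(n-1,r).\]
\end{enumerate}
Each bound is attained, for every $p$, $n$, $i$ and $d_1,\dots,d_m$. If
$n-i>m$, then the three quantities vanish.
\end{Thm}

When all degrees equal $d$, the first two bounds grow like $d^n$, but the third
grows only like $d^{n-1}$. It says that no singularity, homogeneous or not, has
more stable local cohomology than the cone over a general complete intersection.
This is the hardest part of the theorem. It rests on Theorem~\ref{local}, which
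bounds $s^i(X,x)$ by the cohomology of general linear sections of $X$ and does
not involve the equations.

We prove nothing about $\ell\ne p$. The \emph{sum} of the mod $p$ Betti numbers
is determined by Theorem~\ref{main} only up to a factor of $n$; see
Question~\ref{sum}.

Section 2 proves (1) and (2), together with a stronger form of (1) for flags of
linear sections. Section 3 proves (3) and gives some consequences. Section 4
contains the examples that attain the bounds. Several of the tools have well known
models. Residual intersections are used as in the refined B\'ezout theorem
\cite{Fu}. Degeneration of complete intersections is also used for $\ell\neq p$
in \cite{WZ}. The kernels of restriction to a general flag appear in the
description of the perverse filtration by de Cataldo and Migliorini \cite{dCM}.

We close this section with the standard facts that we need. For a group $M$ with
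an endomorphism $\phi$, we write $M^\phi$ for the fixed elements.

\smallskip
(a) If $V$ is finite dimensional over $k$ and $\phi$ is $p$-linear, then
$\phi-1$ is surjective and $V_s=k\otimes_{\Fp}V^\phi$ \cite{Ka1}. If $M$ is an
Artinian $\cO_{X,x}$-module with a Frobenius action, then $M_s$ is finite
dimensional and $F$ is bijective on it \cite{HS}. Hence
$s^i(X,x)=\dim_{\Fp}H^i_\fm(\cO_{X,x})^F$.

(b) Let $W$ be a closed subscheme of projective space over a ring of
characteristic $p$, and let $\eps\in\{0,1\}$. Let $j$ be the inclusion of $W$ if
$\eps=0$, and of $W\setminus\{x_0=0\}$ if $\eps=1$. With
$\phi=x_0^{\eps(p-1)}F$, the Artin--Schreier sequence
\begin{equation}\label{AS}
0\to j_!\Fp\to\cO_W(-\eps)\xrightarrow{\ \phi-1\ }\cO_W(-\eps)\to0
\end{equation}
is exact in the \'etale topology. Over $k$ it gives
$H^i(W,j_!\Fp)=H^i(W,\cO_W(-\eps))^\phi$. In particular $H^*_c(\Af^1)=0$.

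(c) The proper base change theorem, and the constructibility of direct images
under proper maps, hold for sheaves of $\Fp$-vector spaces. For such a sheaf on a
$k$-variety of dimension $a$, cohomology with compact supports vanishes above
degree $a$ \cite[Exp.~X, XII, XIV]{SGA4}. Thus, if $Y\subseteq W$ is closed and
$\dim(W\setminus Y)\le a$, then $H^a_c(W)\to H^a_c(Y)$ is surjective.

\section{Frobenius stability of Koszul cohomology}

In this section $\Lambda$ is an algebraically closed field of characteristic $p$,
or the power series ring in one variable $t$ over such a field. Let
$f_1,\dots,f_r\in\Lambda[x_0,\dots,x_n]$ be forms of degrees $d_1,\dots,d_r$,
where $1\le r\le n$. They need not form a regular sequence. Let
$W\subseteq\PP^n_\Lambda$ be their zero scheme, and put
\[
a=n-r,\qquad D=d_1+\dots+d_r .
\]
To treat the projective and affine cases together, we write $\sH^i_\eps(W)$ for
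$H^i(W,j_!\Fp)$, with $j$ as in \eqref{AS}, taken modulo the constants when
$i=\eps=0$. Over a field, $\sH^i_0(W)=\rH^i(W)$ and
$\sH^i_1(W)=H^i_c(W\setminus\{x_0=0\})$.

Consider the free $\Lambda$-module
\[
L=H^n(\PP^n_\Lambda,\cO(-D-\eps)),\qquad
\phi=(x_0^\eps f_1\cdots f_r)^{p-1}F\colon L\to L,
\]
and its $\phi$-invariant submodule $N=\{\eta\in L: f_1\eta=\dots=f_r\eta=0\}$.

\begin{Lem}\label{koszul}
There is a homomorphism $\sH^a_\eps(W)\to N^\phi$ that is compatible with base
change in $\Lambda$. If $\Lambda$ is a field, then it is bijective, and
$\sH^i_\eps(W)=0$ for $i<a$.
\end{Lem}

\begin{proof}
Let $K_\bullet$ be the Koszul complex of $f_1,\dots,f_r$, twisted by
$\cO(-\eps)$. Thus $K_j=\bigoplus_{|J|=j}\cO(-d_J-\eps)e_J$. With
$f_J=\prod_{j\in J}f_j$, the formula
\[
\phi(ce_J)=(x_0^\eps f_J)^{p-1}c^pe_J
\]
defines a $p$-linear chain map, compatible with the augmentation
$K_\bullet\to\cO_W(-\eps)$.

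Let $q=p^e$. Locally, $\phi^e$ factors through the transition map
$K_\bullet(f_1^q,\dots,f_r^q)\to K_\bullet(f_1,\dots,f_r)$. For large $q$ this
map is zero on homology in positive degrees \cite[Lemma 2.5]{Ha}. So $\phi$ is
nilpotent on the higher homology sheaves of $K_\bullet$. It is therefore
nilpotent on the kernel and on the cokernel of
\[
H^i(\PP^n_\Lambda,K_\bullet)\to H^i(W,\cO_W(-\eps)).
\]
The same holds for $i=\eps=0$ after dividing both sides by $\Lambda$. Since
$\phi-1$ is bijective wherever $\phi$ is nilpotent, these maps are bijective on
fixed elements.

The sheaves $K_j$ have cohomology only in degree $n$, except for
$H^0(K_0)=\Lambda$ when $\eps=0$. The group $H^n(K_j)$ contributes in total
degree $n-j\ge a$. Hence, after dividing by the constants if $i=\eps=0$, the
hypercohomology of $K_\bullet$ vanishes in degrees $i<a$, and in degree $a$ it is
\[
\ker\big(H^n(K_r)\to H^n(K_{r-1})\big)=N .
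\]
All assertions now follow from \eqref{AS} and (a).
\end{proof}

The point of the lemma is that $N$ sits inside a free module. This gives the
following semicontinuity, although $W$ need not be flat over $\Lambda$.

\begin{Lem}\label{special}
Let $\Lambda$ be a power series ring, and let $W_0$ and $W_{\bar\eta}$ be the
special fiber and the geometric generic fiber of $W$. Then the specialization map
$\sH^a_\eps(W_0)\to\sH^a_\eps(W_{\bar\eta})$ is injective.
\end{Lem}

\begin{proof}
Let $0\ne\xi\in\sH^a_\eps(W_0)$. By proper base change, $\xi$ extends to a class
on $W$. Let $v\in L$ be the vector attached to this class by Lemma~\ref{koszul}.
Its reduction modulo $t$ is the vector attached to $\xi$, which is nonzero. As $L$
is free, $v$ remains nonzero over the algebraic closure of the fraction field of
$\Lambda$. So the class is nonzero on $W_{\bar\eta}$.
\end{proof}

Suppose that $\Lambda$ is a field. By Serre duality, $N$ is dual to the component
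of degree $D+\eps-n-1$ of $\Lambda[x_0,\dots,x_n]/(f_1,\dots,f_r)$. If the $f_j$
form a regular sequence, the Koszul resolution therefore gives
\begin{equation}\label{hilb}
\dim N=B(n,r)\quad\text{if }\eps=0,\qquad \dim N=A(n,r)\quad\text{if }\eps=1 .
\end{equation}

\begin{Prop}\label{requations}
Let $\Lambda$ be a field and let $f_1,\dots,f_r$ be arbitrary. Then
$\dim\sH^a_0(W)\le B(n,r)$ and $\dim\sH^a_1(W)\le A(n,r)$.
\end{Prop}

\begin{proof}
Choose a regular sequence $g_1,\dots,g_r$ of the same degrees. Being a regular
sequence is an open condition in a pencil, so the forms $f_j+tg_j$ are a regular
sequence over $\Lambda((t))$. By Lemma~\ref{special} we may replace $W$ by the
geometric generic fiber of this family. Now apply Lemma~\ref{koszul} and
\eqref{hilb}.
\end{proof}

The reduction to $r$ equations is classical. We include the argument because the
degrees are unequal.

\begin{Lem}\label{residual}
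Let $Y\subseteq\PP^n_k$ be defined by forms $G_1,\dots,G_m$ of degrees
$d_1,\dots,d_m$. There are forms $f_1,\dots,f_m$ of the same degrees, vanishing
on $Y$, such that
\[
\dim\big(V(f_1,\dots,f_j)\setminus Y\big)\le n-j\qquad\text{for all }j .
\]
\end{Lem}

\begin{proof}
We choose successively $f_j=G_j+\sum_{l>j}c_{jl}G_l$, with $c_{jl}$ a form of
degree $d_j-d_l$. Then $f_1,\dots,f_{j-1},G_j,\dots,G_m$ define $Y$. Let $Z$ be a
component of $V(f_1,\dots,f_{j-1})$ not contained in $Y$. Some $G_l$ with
$l\ge j$ does not vanish on $Z$. So the choices of $(c_{jl})_l$ for which $f_j$
vanishes on $Z$ form a proper affine subspace, possibly empty. A general choice
avoids these finitely many subspaces.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{main}{\rm(1)} and {\rm(2)}]
In case (1) let $Y=X$ and $\eps=0$. In case (2) homogenize the equations to
degrees $d_1,\dots,d_m$, let $Y$ be their zero scheme, and let $\eps=1$. The
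group to be bounded is $\sH^i_\eps(Y)$. Let $W=V(f_1,\dots,f_r)$ with the $f_j$
of Lemma~\ref{residual}. Then $\dim(W\setminus Y)\le i$, so
$\sH^i_\eps(W)\to\sH^i_\eps(Y)$ is surjective by (c).
Proposition~\ref{requations} gives the bounds. If $n-i>m$, then
Lemma~\ref{koszul}, applied to the $m$ equations of $Y$, shows that
$\sH^i_\eps(Y)=0$.
\end{proof}

For the local bound we need a stronger form of (1). It takes into account the
cohomology that appears only on linear sections.

\begin{Def}\label{kappa}
Let $Y\subseteq\PP^n_k$ be closed and let $a,j\ge0$. We set
\[
\kappa^a_j(Y)=\dim\ker\big(\rH^a(Y\cap P_j)\to\rH^a(Y\cap P_{j+1})\big),
\]
where $P_j\supset P_{j+1}$ is a general pair of linear subspaces of codimensions
$j$ and $j+1$. Here $P_j=\emptyset$ for $j>n$.
\end{Def}

By (c), this dimension is constant on a dense open subset of the variety of
pairs, so the definition makes sense.

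\begin{Thm}\label{flag}
Let $Y\subseteq\PP^n_k$ be defined by forms of degrees $d_1,\dots,d_m$. Let
$0\le a\le n-1$ and suppose that $r=n-a\le m$. Then
\[
\sum_{j\ge0}\kappa^a_j(Y)\le B(n,r).
\]
\end{Thm}

\begin{proof}
Take $f_1,\dots,f_r$ from Lemma~\ref{residual}, and general linear forms
$y_1,\dots,y_{n+1}$. Put $Y_j=Y\cap V(y_1,\dots,y_j)$ and write
$b(Z)=\dim\rH^a(Z)$. For $j\ge1$ let
\[
\gamma_j=\dim\coker\big(\rH^a(Y_{j-1})\to\rH^a(Y_j)\big).
\]
Then $\kappa_j^a(Y)-\gamma_{j+1}=b(Y_j)-b(Y_{j+1})$. For $j>r$ we have
$\dim Y_j<a$, so $b(Y_j)=\gamma_j=0$. Summing over $j$ gives
\begin{equation}\label{telescope}
\sum_{j\ge0}\kappa^a_j(Y)=b(Y)+\gamma_1+\dots+\gamma_r .
\end{equation}

We now deform the equations one at a time. Let $k_0=k$, and let $k_j$ be an
algebraic closure of $k_{j-1}((t_j))$. For $0\le j\le r$, let
$W_j\subseteq\PP^n_{k_j}$ be defined by the $r$ forms
\[
f_1,\dots,f_{r-j}\qquad\text{and}\qquad
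f_{r+1-s}+t_s\,y_s^{\,d_{r+1-s}}\quad(1\le s\le j).
\]
As sets, $W_j\cap Y=Y_j$. We suppress the extensions of the base field, which do
not change the cohomology of a projective scheme.

\emph{Claim: $\dim(W_j\setminus Y_j)\le a$.} For $S\subseteq\{1,\dots,j\}$, let
$Z_S$ be the part of $V(f_1,\dots,f_{r-j})\setminus Y$ on which, for $s\le j$,
the form $y_s$ vanishes exactly when $s\in S$. Since the $y_s$ are general,
Lemma~\ref{residual} gives $\dim Z_S\le a+j-|S|$. The set $W_j\cap Z_S$ lies in
the fiber of the $k$-morphism
\[
\big(-f_{r+1-s}/y_s^{\,d_{r+1-s}}\big)_{s\notin S}\colon Z_S\to\Af^{j-|S|}
\]
over the point $(t_s)_{s\notin S}$. The $t_s$ are algebraically independent over
$k$, so this is a generic fiber, and it has dimension at most $a$. The sets $Z_S$
cover $W_j\setminus Y_j$, which proves the claim.

By the claim and (c), the restriction $\rH^a(W_j)\to\rH^a(Y_j)$ is surjective.
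In particular $b(W_0)\ge b(Y)$.

Let $j\ge1$. The equations of $W_j$ define a family over $k_{j-1}[[t_j]]$ with
special fiber $W_{j-1}$ and geometric generic fiber $W_j$. It contains the
constant family $Y_j$. By Lemma~\ref{special} we obtain an injection
$\rH^a(W_{j-1})\to\rH^a(W_j)$ that commutes with restriction to $Y_j$. The map
$\rH^a(W_{j-1})\to\rH^a(Y_j)$ factors through $\rH^a(Y_{j-1})$, so its cokernel
has dimension at least $\gamma_j$. As $\rH^a(W_j)$ maps onto $\rH^a(Y_j)$, we
conclude that
\[
b(W_j)\ge b(W_{j-1})+\gamma_j .
\]
Hence the right side of \eqref{telescope} is at most $b(W_r)$. This is at most
$B(n,r)$ by Proposition~\ref{requations}.
\end{proof}

\section{Stable local cohomology and linear sections}

Let $X\subseteq\PP^n_k$ be a closed subscheme and let $x\in X$ be a closed point.
We first show that the stable part of local cohomology is visible in the
cohomology of an affine chart.

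\begin{Lem}\label{chart}
Let $x_0$ be a linear form with $x_0(x)\ne0$, and let
$U=X\setminus\{x_0=0\}$. The image of the natural map $H^i_x(U)\to H^i_c(U)$ has
dimension $s^i(X,x)$.
\end{Lem}

\begin{proof}
We use $x_0$ to trivialize all twists of $\cO_X$ near $x$. By \eqref{AS} with
$\eps=1$, the map in question factors as
\[
H^i_x(U)\twoheadrightarrow H^i_\fm(\cO_{X,x})^F
\xrightarrow{\ \alpha\ }H^i(X,\cO_X(-1))^\phi=H^i_c(U).
\]
By (a) it suffices to prove that $\alpha$ is injective. The group
$H^i_\fm(\cO_{X,x})^F$ is finite, so it is killed by $\fm^c$ for some $c$.

Let $\mathcal E=\mathcal Ext^{n-i}(\cO_X,\omega_{\PP^n})$. For large $q$, Serre
duality and local duality identify the dual of
\[
\alpha_q\colon H^i_\fm(\cO_{X,x})\to H^i(X,\cO_X(-q))
\]
with the map from $H^0(\PP^n,\mathcal E(q))$ to the completed stalk of
$\mathcal E$ at $x$. For large $q$ the global sections of $\mathcal E(q)$ map
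onto $\mathcal E_x/\fm^c\mathcal E_x$. So $\alpha_q$ is injective on the elements
killed by $\fm^c$.

Now let $F\eta=\eta$ and $\alpha(\eta)=0$, and take $q=p^e$ large. The $q$th power
map $\cO_X(-1)\to\cO_X(-q)$ sends $\alpha(\eta)$ to
$\alpha_q(F^e\eta)=\alpha_q(\eta)$. Hence $\alpha_q(\eta)=0$, and $\eta=0$.
\end{proof}

The next proposition compares $X$ with a hyperplane section through $x$.

\begin{Prop}\label{pencil}
Let $i\ge1$. Let $x_0,y$ be independent linear forms with $x_0(x)\ne0$ and
$y(x)=0$. Put
\[
X'=X\cap\{y=0\},\quad Y_u=X\cap\{y=ux_0\},\quad Z=X\cap\{y=x_0=0\}.
\]
Then, for general $u\in k$,
\[
s^i(X,x)\le s^i(X',x)+\dim\ker\big(\rH^{i-1}(Y_u)\to\rH^{i-1}(Z)\big).
\]
\end{Prop}

\begin{proof}
Let $U=X\setminus\{x_0=0\}$ and $U'=U\cap X'$. Let $V$ be the image of $H^i_x(U)$
in $H^i_c(U)$, and let $V_0$ be the kernel of the restriction
$V\to H^i_c(U')$. The image of this restriction lies in the image of
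$H^i_x(U')$. By Lemma~\ref{chart},
\[
s^i(X,x)\le s^i(X',x)+\dim V_0 .
\]
It remains to bound $\dim V_0$.

Let $\mathcal Y=\{(z,u)\in X\times\Af^1: y(z)=ux_0(z)\}$. The projection
$\pi\colon\mathcal Y\to\Af^1$ is proper and has fibers $Y_u$. The scheme $U$ is
open in $\mathcal Y$, with complement $Z\times\Af^1$. Write $j$ for this open
immersion, and put $\mathcal K=R\pi_*j_!\Fp$ and
$\mathcal R^b=\mathcal H^b(\mathcal K)$. By (c), sheaves on $\Af^1$ have no
compactly supported cohomology above degree one. The Leray spectral sequence
therefore gives
\[
H^i_c(\Af^1,\tau_{\le i-1}\mathcal K)=H^1_c(\Af^1,\mathcal R^{i-1})
\subseteq H^i_c(U).
\]

\emph{Step 1: $V_0$ lies in the image of
$H^1_{\{0\}}(\Af^1,\mathcal R^{i-1})\to H^1_c(\Af^1,\mathcal R^{i-1})$.}
Since $\pi(x)=0$, each $v\in V_0$ is the image of a class
$\xi\in H^i_{\{0\}}(\Af^1,\mathcal K)$. We have
\[
H^i_{\{0\}}(\Af^1,\tau_{\ge i}\mathcal K)=H^0_{\{0\}}(\Af^1,\mathcal R^i)
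\subseteq(\mathcal R^i)_0=H^i_c(U').
\]
The image of $\xi$ in this group is the restriction of $v$ to $U'$, which is
zero. So $\xi$ lifts to $H^i_{\{0\}}(\Af^1,\tau_{\le i-1}\mathcal K)$. The image
of this lift in $H^1_{\{0\}}(\Af^1,\mathcal R^{i-1})$ maps to $v$.

\emph{Step 2: passing to a smaller sheaf.} Let $\mathcal S=R^{i-1}\pi_*\Fp$ if
$i>1$, and let $\mathcal S=\coker(\Fp\to\pi_*\Fp)$ if $i=1$. The stalk of
$\mathcal S$ at $u$ is $\rH^{i-1}(Y_u)$.

Since $H^*_c(\Af^1)=0$, we have $H^*_c(Z\times\Af^1)=0$. So
$H^i_c(U)\to H^i_c(\mathcal Y)$ is an isomorphism. Comparing the two Leray
spectral sequences, we see that
\[
H^1_c(\Af^1,\mathcal R^{i-1})\to H^1_c(\Af^1,R^{i-1}\pi_*\Fp)
\]
is injective. The same is true with target $H^1_c(\Af^1,\mathcal S)$. Indeed,
$H^1_c(\Af^1,-)$ is right exact, so it vanishes on every quotient of the constant
sheaf $\Fp$. Let $\mathcal I$ be the image of $\mathcal R^{i-1}\to\mathcal S$.
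Then $H^1_c(\Af^1,\mathcal R^{i-1})\to H^1_c(\Af^1,\mathcal I)$ is injective as
well. Together with Step 1 this gives
\[
\dim V_0\le\dim H^1_{\{0\}}(\Af^1,\mathcal I).
\]

\emph{Step 3.} Let $E$ be the fraction field of the strict henselization of
$\Af^1$ at $0$. Then $H^1_{\{0\}}(\Af^1,\mathcal I)$ is the cokernel of
$\mathcal I_0\to H^0(\Spec E,\mathcal I)$. Its dimension is thus at most the
generic rank of the constructible sheaf $\mathcal I$. The stalk $\mathcal I_u$ is
the image of $H^{i-1}_c(Y_u\setminus Z)$ in $\rH^{i-1}(Y_u)$, and this image
restricts to zero on $Z$. The proposition follows.
\end{proof}

We can now prove the main result of this section.

\begin{Thm}\label{local}
For every closed subscheme $X\subseteq\PP^n_k$, every closed point $x\in X$ and
every $i\ge1$,
\[
s^i(X,x)\le\sum_{j\ge1}\kappa^{i-1}_j(X).
\]
\end{Thm}

\begin{proof}
We use induction on $n$. For $n=0$ the left side is zero. Let $n\ge1$, and let $y$
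be a general linear form vanishing at $x$.

Every pair $P_1\supset P_2$ with $x\notin P_1$ can be written as
$\{y=ux_0\}\supset\{y=x_0=0\}$ for some $y,x_0,u$ as in
Proposition~\ref{pencil}. So for general $y$, $x_0$ and $u$ this pair is general
in the sense of Definition~\ref{kappa}. We obtain
\[
s^i(X,x)\le s^i(X',x)+\kappa_1^{i-1}(X).
\]

Now regard $X'$ as a subscheme of $\{y=0\}=\PP^{n-1}$, and let $j\ge1$. The
triples $H\supset P_{j+1}\supset P_{j+2}$, with $H$ a hyperplane through $x$, form
an irreducible variety. It maps onto the variety of pairs
$P_{j+1}\supset P_{j+2}$, because $P_{j+1}$ has codimension at least two. Hence a
general pair inside a general such $H$ is general in $\PP^n$. This means that
$\kappa^{i-1}_j(X')=\kappa^{i-1}_{j+1}(X)$. The induction hypothesis for $X'$
completes the proof.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{main}{\rm(3)}]
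Homogenize the equations to degrees $d_1,\dots,d_m$, and let
$\overline X\subseteq\PP^n$ be their zero scheme. Let $H$ be a general hyperplane
and put $Y=\overline X\cap H\subseteq H=\PP^{n-1}$. Then $Y$ is defined by forms
of the same degrees, and $\kappa^{i-1}_j(Y)=\kappa^{i-1}_{j+1}(\overline X)$ for
all $j\ge0$. Since $(n-1)-(i-1)=r$, Theorems~\ref{local} and~\ref{flag} give
\[
s^i(X,x)\le\sum_{j\ge0}\kappa^{i-1}_j(Y)\le B(n-1,r).
\]
If $n-i>m$, then $H^i_c(X)=0$, so $s^i(X,x)=0$ by Lemma~\ref{chart}.
\end{proof}

For the top local cohomology module only one term of Theorem~\ref{local} remains.

\begin{Cor}
Let $X\subseteq\PP^n_k$ have dimension $i\ge1$, and let $H$ be a general
hyperplane. Then $s^i(X,x)\le\dim\rH^{i-1}(X\cap H)$ for every closed point $x$.
\end{Cor}

\begin{proof}
For $j\ge2$, a general linear section of codimension $j$ has dimension less than
$i-1$. So $\kappa^{i-1}_j(X)=0$ by (c).
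\end{proof}

The case $i=2$ of the main theorem concerns local fundamental groups.

\begin{Cor}\label{pi}
Let $n\ge3$ and $m\ge n-2$, and let $X$ be as in Theorem~\ref{main}{\rm(2)}.
Suppose that $\cO_{X,x}$ has depth at least two. Let $T$ be the punctured
spectrum of its strict henselization $R$. Then the maximal pro-$p$ quotient of
$\pi_1(T)$ can be generated by $B(n-1,n-2)$ elements. For a normal point of a
surface of degree $d$ in three-space, this number is $\binom{d-1}{2}$.
\end{Cor}

\begin{proof}
The minimal number of generators is $\dim H^1(T)$. We have $H^0(T,\cO)=R$, on
which $F-1$ is surjective, and $H^1(T,\cO)=H^2_\fm(\cO_{X,x})$. By \eqref{AS} and
(a), $\dim H^1(T)=s^2(X,x)$.
\end{proof}

Finally we apply the bound to F-injective rings. Enescu \cite[Theorem 2.8]{En}
proved the following for an Artinian module $M$ with an injective Frobenius
action, over a local ring with a coefficient field: $M_s$ lies in the socle, and
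$M$ is F-stable in the sense of Fedder and Watanabe \cite{FW} if and only if
$M_s\ne0$.

\begin{Cor}
In Theorem~\ref{main}{\rm(3)}, suppose that $F$ is injective on
$M=H^i_\fm(\cO_{X,x})$. Then the space
\[
\{\eta\in M:\fm F^e(\eta)=0\text{ for all }e\ge0\}
\]
has dimension at most $B(n-1,r)$. If $d_1+\dots+d_r<n$, then $M$ is not F-stable.
\end{Cor}

\begin{proof}
This space is finite dimensional and $F$ maps it injectively into itself, so it
lies in $M_s$. It equals $M_s$ by the theorem just quoted. For the last assertion,
note that $B(n-1,r)=0$ when $d_1+\dots+d_r<n$.
\end{proof}

\section{Examples}

It remains to show that the bounds of Theorem~\ref{main} are attained. We use
the equations $f_1,\dots,f_r$ constructed below, and take the other $m-r$
equations to be zero. The fact that a general complete intersection has
invertible Hasse--Witt matrix is known \cite{Ko,Il}. The following explicit form
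also covers the affine case.

\begin{Prop}\label{sharp}
Let $1\le r\le n$, $\eps\in\{0,1\}$ and $D=d_1+\dots+d_r$. Choose $D+\eps$ linear
forms on $\PP^n_k$ in general position, one of which is $x_0$ if $\eps=1$. Group
the remaining $D$ forms into products $f_1,\dots,f_r$ of degrees $d_1,\dots,d_r$,
and let $W=V(f_1,\dots,f_r)$. Then $\dim\sH^{n-r}_\eps(W)$ equals $B(n,r)$ if
$\eps=0$, and $A(n,r)$ if $\eps=1$. The same holds for general forms
$f_1,\dots,f_r$ of these degrees.
\end{Prop}

\begin{proof}
The $f_j$ form a regular sequence, since $W$ is a union of linear spaces of
codimension $r$. By Lemma~\ref{koszul} and \eqref{hilb}, it suffices to show that
$\phi$ is injective on $L$. This is an open condition on the coefficients of the
$f_j$, so the last assertion will follow as well.

Let $c=D+\eps$, let $l_1,\dots,l_c$ be the linear forms, and let $h$ be their
product. Put $P=k[x_0,\dots,x_n]$. Then $L=H^{n+1}_\fm(P)_{-c}$ and
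$\phi=h^{p-1}F$. If $c\le n$ then $L=0$, so assume that $c\ge n+1$.

For a set $S$ of $n+1$ indices, put $h_S=\prod_{s\in S}l_s$ and $g_S=h/h_S$. The
$g_S$ span $P_{c-n-1}$. Indeed, a product of $b<c-n$ distinct forms omits at least
$n+1$ of them, and these span $P_1$. By induction on $b$, the products of $b$
distinct forms span $P_b$ for all $b\le c-n$.

Suppose that $\eta\in L$ and $\phi(\eta)=0$. The element $g_S\eta$ has degree
$-n-1$, so it lies in the socle of $H^{n+1}_\fm(P)$. Moreover
\[
h_S^{p-1}F(g_S\eta)=g_S\,h^{p-1}F(\eta)=0 .
\]
The forms $l_s$, $s\in S$, are coordinates on $P$. The socle is spanned by the
class $[1/h_S]$, and this class is fixed by $h_S^{p-1}F$. Hence $g_S\eta=0$ for
every $S$. As the pairing of $P_{c-n-1}$ with $L$ is perfect, $\eta=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Proposition~\ref{sharp} shows that (1) and (2) are attained. For (3), apply it
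with $\eps=0$ to $r=n-i$ forms on $\PP^{n-1}$. Let $X\subseteq\Af^n$ be the cone
over $W$ and let $x$ be its vertex. Frobenius multiplies degrees by $p$, so the
stable part of $H^i_\fm(\cO_{X,x})$ lies in degree zero. The component of degree
zero is $H^{i-1}(W,\cO_W)$ for $i\ge2$, and $H^0(W,\cO_W)/k$ for $i=1$. Therefore
$s^i(X,x)=\dim\rH^{i-1}(W)=B(n-1,r)$.
\end{proof}

In particular, the bound of Corollary~\ref{pi} is attained by a normal surface,
namely the cone over a general complete intersection curve.

The next example shows that one cannot keep only the first term in
Theorem~\ref{local}.

\begin{Ex}
Let $X\subseteq\PP^4$ be the union of two planes that meet only at $x$. Then
$H^1_\fm(\cO_{X,x})=k$ with bijective Frobenius, so $s^1(X,x)=1$. General linear
sections of codimensions $1$, $2$ and $3$ are two skew lines, two points and the
empty set. Thus $\kappa^0_1(X)=0$ and $\kappa^0_2(X)=1$.
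\end{Ex}

\begin{Rem}
Let $X\subseteq\Af^n$ be defined over a finite field by polynomials of degrees at
most $d_1,\dots,d_m$. Modulo $p$, the zeta function of $X$ is the alternating
product of the characteristic polynomials of Frobenius on the groups $H^i_c$ of
$X$ over $k$ \cite{Ka1,De}. Also $H^i_c=0$ for $i\ge n$. By Theorem~\ref{main},
this rational function has total degree at most
\[
\sum_{r=1}^{\min(m,n)}A(n,r).
\]
Every term vanishes when $d_1+\dots+d_m<n$, which recovers the
Chevalley--Warning theorem.
\end{Rem}

The same sum bounds $\sum_i\dim H^i_c(X)$. Each of its terms is attained by some
$X$, so it exceeds the true maximum by a factor of at most $n$. We do not know
the exact value.

\begin{Q}\label{sum}
For $X$ as in Theorem~\ref{main}{\rm(2)}, is $\sum_i\dim H^i_c(X)$ always at
most $\max_r A(n,r)$?
\end{Q}

\begin{thebibliography}{KMSZ}

\bibitem[dCM]{dCM} M.~A.~de Cataldo and L.~Migliorini, \emph{The perverse
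filtration and the Lefschetz hyperplane theorem}, Ann. of Math. 171 (2010),
2089--2113.

\bibitem[De]{De} P.~Deligne, \emph{Fonctions $L$ mod $\ell^n$ et modulo $p$}, in
Cohomologie \'etale (SGA $4\frac12$), Lecture Notes in Math. 569, Springer, 1977.

\bibitem[En]{En} F.~Enescu, \emph{Local cohomology and F-stability}, J. Algebra
322 (2009), 3063--3077.

\bibitem[FW]{FW} R.~Fedder and K.~Watanabe, \emph{A characterization of
F-regularity in terms of F-purity}, in Commutative algebra (Berkeley, 1987),
Springer, 1989, 227--245.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, second edition,
Springer, 1998.

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Local cohomology (a seminar given by
A.~Grothendieck)}, Lecture Notes in Math. 41, Springer, 1967.

\bibitem[HS]{HS} R.~Hartshorne and R.~Speiser, \emph{Local cohomological
dimension in characteristic $p$}, Ann. of Math. 105 (1977), 45--79.

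\bibitem[HW]{HW} R.~E.~Hunter and E.~E.~Witt, \emph{Frobenius stability and the
D-module structure of local cohomology}, arXiv:2612.02648.

\bibitem[Il]{Il} L.~Illusie, \emph{Ordinarit\'e des intersections compl\`etes
g\'en\'erales}, in The Grothendieck Festschrift II, Birkh\"auser, 1990.

\bibitem[Ka1]{Ka1} N.~Katz, \emph{Une formule de congruence pour la fonction
$\zeta$}, SGA 7 II, Exp.~XXII, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[Ka2]{Ka2} N.~Katz, \emph{Sums of Betti numbers in arbitrary
characteristic}, Finite Fields Appl. 7 (2001), 29--44.

\bibitem[KMSZ]{KMSZ} M.~Katzman, L.~Ma, I.~Smirnov and W.~Zhang, \emph{D-module
and F-module length of local cohomology modules}, Trans. Amer. Math. Soc. 370
(2018), 8551--8580.

\bibitem[Ko]{Ko} N.~Koblitz, \emph{$p$-adic variation of the zeta-function over
families of varieties defined over finite fields}, Compositio Math. 31 (1975),
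119--218.

\bibitem[Ly]{Ly} G.~Lyubeznik, \emph{F-modules: applications to local cohomology
and D-modules in characteristic $p>0$}, J. Reine Angew. Math. 491 (1997),
65--130.

\bibitem[Mi]{Mi} J.~Milnor, \emph{On the Betti numbers of real varieties}, Proc.
Amer. Math. Soc. 15 (1964), 275--280.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier,
\emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, tome 3, Lecture
Notes in Math. 305, Springer, 1973.

\bibitem[Th]{Th} R.~Thom, \emph{Sur l'homologie des vari\'et\'es alg\'ebriques
r\'eelles}, in Differential and combinatorial topology, Princeton Univ. Press,
1965, 255--265.

\bibitem[WZ]{WZ} D.~Wan and D.~Zhang, \emph{Betti number bounds for varieties
and exponential sums}, arXiv:2501.12623.

\end{thebibliography}

\end{document}
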